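\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Mbar}{\overline M}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An energy proof of asymptotic gluing]
{An energy proof of asymptotic gluing\\ for hyperboloidal initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Einstein constraints, conformal infinity, boundary connected sum}

\begin{abstract}
We give a short proof of the theorem of Isenberg, Lee and Stavrov Allen
on gluing polyhomogeneous constant mean curvature vacuum initial data at
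points of the ideal boundary. The corrections to the spliced data are
controlled by one $L^2$ inequality and the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Gluing theorems build a solution of the vacuum constraint equations
\begin{equation}\label{constraints}
\Div_g K-d\Tr_gK=0,\qquad R(g)-|K|_g^2+(\Tr_gK)^2=0
\end{equation}
out of given ones, while changing the given data very little. If two
asymptotically hyperbolic (``AH'') data sets are joined at interior
points, as in \cite{IMP}, their asymptotic regions stay separate.
Isenberg, Lee and Stavrov Allen \cite{ILS}, adapting a construction of
Mazzeo and Pacard for Einstein metrics \cite{MP}, showed that data of
constant mean curvature (``CMC'') can instead be joined at points of the
ideal boundary, so that the asymptotic regions merge.

Their proof splices the data across a neck of size $\e$ and restores the
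constraints by the conformal method. For each fixed $\e$ the resulting
equations are solvable by the work of Andersson and Chru\'sciel \cite{AC}.
The difficulty is to show that the corrections tend to zero with $\e$.
In \cite{ILS} this is done by inverting the vector Laplacian uniformly on
weighted H\"older spaces, through a blow-up argument with five cases and
Liouville theorems for singular weights on hyperbolic space. The proof
also requires an anisotropic cutoff, a superharmonic defining function
adapted to the neck, a uniform inverse for the linearized Lichnerowicz
operator, and a contraction mapping. The later version for shear-free data
\cite{SFglue} again uses adapted weights and blow-up. Chru\'sciel and
Delay \cite{CD} take another route, based on triply weighted Poincar\'e
and Korn inequalities. Their gluing is localized, but it does not supply
the regularity at the ideal boundary that the theorem of \cite{ILS} asserts.

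The proof given here needs none of these devices. With an ordinary radial
cutoff, the error in the momentum constraint is $O(\e)$ in $L^2$. The
vector Laplacian has an $L^2$ spectral gap independent of $\e$, because the
neck lies in the region of negative Ricci curvature. Interior elliptic
estimates turn the resulting $L^2$ bound into a uniform one. The conformal
factor is then estimated by evaluating its equation at a maximum and a
minimum. Weighted spaces serve only for solvability and boundary regularity
on one manifold at a time, so no weight has to be adapted to the neck.

The scheme of splicing by inversion and correcting by the conformal method
is that of \cite{MP,ILS}, and the idea of making the data exactly
hyperbolic before gluing appears in \cite{CD}. The tools are classical.
We use the Bochner--Yano formula \cite{Yano}, localization by a slowly
varying cutoff as in the theory of Schr\"odinger operators
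\cite[Ch.~3]{CFKS}, and comparison of the conformal factor with constants
as in \cite{Is}. An $L^2$ estimate near infinity for the vector Laplacian
of a fixed metric is in \cite{Lee}. What we add is the observation that
these tools give all the uniformity that the gluing theorem requires.

Section~\ref{sec:prelim} fixes definitions and states the results we quote,
and Section~\ref{sec:main} states the theorem. We splice the data in
Section~\ref{sec:splice} and prove the uniform inequalities in
Section~\ref{sec:analysis}. The momentum constraint is solved in
Section~\ref{sec:momentum} and the Hamiltonian constraint in
Section~\ref{sec:lich}. Section~\ref{sec:concl} compares the outcome with
earlier results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotically hyperbolic data}
Let $M$ be the interior of a smooth compact $3$-manifold with boundary
$\Mbar$, possibly disconnected, and let $\rho$ be a smooth defining
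function for $\partial\Mbar$. A smooth tensor field on $M$ is
\emph{polyhomogeneous} if its components in smooth boundary charts have
asymptotic expansions
\[
\sum_{i\ge1}\sum_{j=0}^{q_i}\rho^{s_i}(\log\rho)^j f_{ij},
\qquad f_{ij}\in C^\infty(\Mbar),\quad s_i\in\mathbb R,\quad s_i\nearrow\infty,
\]
which can be differentiated repeatedly along vector fields tangent to
$\partial\Mbar$. Two facts can be read off from such an expansion.
\begin{itemize}
\item[(P1)] If a polyhomogeneous function is $O(\rho^s)$, so are all its
derivatives along vector fields tangent to $\partial\Mbar$.
\item[(P2)] A polyhomogeneous function that is $O(\rho^2)$ belongs to
$C^2(\Mbar)$, since it is a smooth multiple of $\rho^2$ plus terms with
exponents greater than $2$.
\end{itemize}

A polyhomogeneous metric $g$ is \emph{AH} if $\bar g=\rho^2g$ extends to a
$C^2$ metric on $\Mbar$ with $|d\rho|_{\bar g}=1$ on $\partial\Mbar$. This
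does not depend on the choice of $\rho$. Such a metric is complete and has
bounded geometry: its injectivity radius is positive and each covariant
derivative of its curvature is bounded. It also satisfies
$|\Ric(g)+2g|_g=O(\rho)$. See \cite{Lee,WAH}.

\begin{definition}[\cite{ILS}]\label{def:data}
A \emph{polyhomogeneous AH initial data set} is a solution $(M,g,K)$ of
\eqref{constraints} in which $g$ is a polyhomogeneous AH metric, $K$ is a
polyhomogeneous symmetric $2$-tensor, and $\rho^2K$ has a $C^2$ extension
to $\Mbar$ equal to a constant multiple of $\bar g$ along $\partial\Mbar$.
It is \emph{CMC} if $\Tr_gK$ is constant.
\end{definition}

For CMC data, letting $\rho\to0$ in \eqref{constraints} gives
$\Tr_gK=\pm3$. Replacing $K$ by $-K$ if necessary, we write $K=g+\mu$.
Then $\rho^2\mu$ is $C^2$ on $\Mbar$ and vanishes on $\partial\Mbar$, and
\begin{equation}\label{cmc}
\Tr_g\mu=0,\qquad \Div_g\mu=0,\qquad R(g)+6=|\mu|_g^2 .
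\end{equation}

We use the intrinsic Sobolev spaces $H^k$ and H\"older spaces
$C^{k,\alpha}$, $0<\alpha<1$, of the complete metric at hand. The norm
$\|\cdot\|_{k,\alpha}$ is the supremum of the H\"older norms in normal
coordinate balls of a fixed small radius, and
$C^{k,\alpha}_\delta=\rho^\delta C^{k,\alpha}$. The $L^2$ norm is written
$\|\cdot\|$.

For a tensor $T$, which may depend on $\e$, and a positive function $w$,
the notation
\[
T=\OO(w)
\]
means that for each $j\ge0$ there is a constant $C_j$ such that
$|\nabla^jT|\le C_jw$ for all sufficiently small $\e$. In a boundary chart,
this is equivalent to the same bounds on the components of $T$ in the frame
$\rho\partial_a$ and on all their derivatives along that frame. For
example, (P1) gives $\mu=\OO(\rho)$. Constants denoted by $C$ never depend
on $\e$.

\subsection{The conformal method}
For a metric $\lambda$, the conformal Killing operator and the vector
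Laplacian are
\[
\D_\lambda X=\tfrac12\mathcal L_X\lambda-\tfrac13(\Div_\lambda X)\lambda,
\qquad
L_\lambda X=\D_\lambda^*\D_\lambda X=-(\Div_\lambda\D_\lambda X)^\sharp .
\]
If $\sigma$ is symmetric and traceless and
$L_\lambda X=(\Div_\lambda\sigma)^\sharp$, then $\nu=\sigma+\D_\lambda X$
is traceless and divergence-free. If, in addition, $\psi>0$ solves the
Lichnerowicz equation
\begin{equation}\label{lich}
8\Delta_\lambda\psi=R(\lambda)\psi-|\nu|_\lambda^2\psi^{-7}+6\psi^5,
\end{equation}
then the pair $(\psi^4\lambda,\ \psi^4\lambda+\psi^{-2}\nu)$ solves
\eqref{constraints} and has mean curvature $3$.

\subsection{Solvability on a fixed manifold}
Apart from interior elliptic estimates, the following standard theory is
all the analysis we quote. It concerns a single metric and makes no claim
of uniformity. It is also a prerequisite for the proof in \cite{ILS}.

\begin{theorem}\label{thm:fixed}
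Let $\lambda$ be a polyhomogeneous AH metric on a $3$-manifold as above,
every component of which has nonempty ideal boundary.
\begin{itemize}
\item[(a)] $L_\lambda\colon H^2\to L^2$ is an isomorphism. For $k\ge0$ and
$-1<\delta<3$, both $L_\lambda$ and $\Delta_\lambda-3$ are isomorphisms
$C^{k+2,\alpha}_\delta\to C^{k,\alpha}_\delta$.
\item[(b)] If $X\in C^{2,\alpha}_2$ and $L_\lambda X$ is polyhomogeneous,
then $X$ is polyhomogeneous.
\item[(c)] If $\nu$ is polyhomogeneous, traceless and divergence-free, with
$|\nu|_\lambda=O(\rho)$, then \eqref{lich} has a positive polyhomogeneous
solution $\psi$ that tends to $1$ at the ideal boundary.
\end{itemize}
\end{theorem}

Part (a) is \cite[Theorem C, Propositions E and G]{Lee} and
\cite[Theorem 1.6]{WAH}, together with the triviality of the kernels
\cite[\S6]{SF}. Parts (b) and (c) are due to Andersson and Chru\'sciel
\cite[Theorem 6.3.10; Chapter 7, in particular Corollary 7.4.2]{AC}. Later
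accounts are in \cite[\S6 and Appendix A]{WAH} and \cite[\S6]{SF}.

We record two consequences. First, there is a constant $C_0=C_0(\lambda)$
with
\begin{equation}\label{fixedkorn}
\|Y\|\le C_0\|\D_\lambda Y\|\qquad\text{for all } Y\in C_c^\infty .
\end{equation}
Indeed, if $W=L_\lambda^{-1}Y$, then
$\|Y\|^2=\langle\D_\lambda W,\D_\lambda Y\rangle_{L^2}
\le C_0\|Y\|\,\|\D_\lambda Y\|$ by (a).

Second, the function $\psi$ in (c) is $C^2$ up to the ideal boundary. Since
$\rho^2\lambda$ is polyhomogeneous and $C^2$, we have
$R(\lambda)+6=c\rho+O(\rho^2)$ with $c$ smooth. So $u=\psi-1$ satisfies
\[
8(\Delta_\lambda-3)u=c\rho+O(\rho^2+u^2).
\]
To leading order, $\Delta_\lambda-3$ multiplies a term
$\rho^s(\log\rho)^j$ by $(s+1)(s-3)$, which is nonzero for $0<s\le2$.
Comparing leading terms gives first $u=O(\rho)$ and then
$u+c\rho/32=O(\rho^2)$. Now (P2) applies.

\section{The Gluing Theorem}\label{sec:main}

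Let $p_1,p_2$ be distinct points of $\partial\Mbar$. Choose disjoint smooth
boundary charts $z=(\rho,x^1,x^2)$ centered at these points, in such a way
that $d\rho,dx^1,dx^2$ are $\bar g$-orthonormal at the centers. Because
$|d\rho|_{\bar g}=1$ there, this takes only a linear change of coordinates.
Put $r=|z|$, and let $B_a\subset\Mbar$ be the union of the two half-balls
$\{r<a\}$.

\begin{theorem}\label{thm:main}
Let $(M,g,K)$ be a three-dimensional polyhomogeneous AH CMC initial data
set, and let $p_1\ne p_2$ be points of $\partial\Mbar$. For all small
$\e>0$ there is a polyhomogeneous AH CMC initial data set
$(M_\e,g_\e,K_\e)$ with the following properties.
\begin{itemize}
\item[(i)] $M_\e$ is the interior of the boundary connected sum formed from
$\Mbar\smallsetminus B_\e$ by identifying the two hemispheres $\{r=\e\}$.
\item[(ii)] $(g_\e,K_\e)$ satisfies the vacuum constraints
\eqref{constraints}.
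\item[(iii)] On $M\smallsetminus B_{6\e}$ we have $g_\e-g=\OO(\e)$ and
$K_\e-K=\OO(\e)$. In particular, outside any fixed half-balls about $p_1$
and $p_2$, the data $(g_\e,K_\e)$ converge uniformly to $(g,K)$ in
$C^{2,\alpha}\times C^{1,\alpha}$, for every $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{ILS}. (To have data for every
$\e>0$, reparametrize the family.) Outside fixed half-balls the convergence
also holds in weighted norms, and in the norms of the compactified
manifold. We show this in Proposition~\ref{prop:decay}, after the theorem
has been proved.

Closed components of $\Mbar$ take no part in the construction, so we assume
there are none.

\section{Splicing the Data}\label{sec:splice}

\subsection{Making the data hyperbolic near the gluing points}
In each of the two charts let $\breve g=\rho^{-2}|dz|^2$ be the hyperbolic
metric. The functions $\bar g_{ab}-\delta_{ab}$ vanish at the origin, and
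their first derivatives are bounded and polyhomogeneous. By (P1) and the
inequality $\rho\le r$, it follows that $\breve g-g=\OO(r)$.

Fix a smooth $\chi\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,2]$
and $1$ on $[3,\infty)$. Let $\chi_\e=\chi(r/\e)$, extended by $1$ outside
the charts. The differential $d\chi_\e$ is supported where
$2\e\le r\le3\e$, and
\[
\chi_\e=\OO(1),\qquad d\chi_\e=\OO(\rho/\e).
\]
Define a metric $\lambda$ and a tensor $\sigma$ on $M$, both depending on
$\e$, by
\begin{equation}\label{splice}
\lambda^{-1}=\chi_\e\,g^{-1}+(1-\chi_\e)\,\breve g^{-1},
\qquad \sigma=\chi_{2\e}\,\mu .
\end{equation}
Thus $(\lambda,\sigma)=(\breve g,0)$ on $B_{2\e}$ and
$(\lambda,\sigma)=(g,\mu)$ outside $B_{6\e}$. Since $\lambda=g$ on a
neighborhood of $\supp\sigma$, the tensor $\sigma$ is traceless for
$\lambda$.

The metric $\lambda$ is polyhomogeneous and $\rho^2\lambda$ is $C^2$ on
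$\Mbar$. Interpolating the inverse metrics preserves the boundary condition
$|d\rho|_{\rho^2\lambda}=1$, so $\lambda$ is AH.

\begin{lemma}\label{lem:errors}
On $M$ we have
\begin{equation}\label{close}
\lambda-g=\OO(\e),\qquad \sigma-\mu=\OO(\e),\qquad
R(\lambda)+6-|\sigma|^2_\lambda=\OO(\e).
\end{equation}
The vector field $f=(\Div_\lambda\sigma)^\sharp$ is polyhomogeneous, it
vanishes outside $B_{6\e}\smallsetminus B_{4\e}$, and
\begin{equation}\label{f}
f=\OO(\rho^2/\e),\qquad f=\OO(\e),\qquad \|f\|\le C\e .
\end{equation}
\end{lemma}

\begin{proof}
The differences
$\lambda^{-1}-g^{-1}=(1-\chi_\e)(\breve g^{-1}-g^{-1})$ and
$\sigma-\mu=(\chi_{2\e}-1)\mu$ are $\OO(r)$ and vanish outside $B_{6\e}$.
This gives the first two estimates in \eqref{close}, and the third follows
from them and \eqref{cmc}.

Since $\Div_g\mu=0$, we have
$\Div_\lambda\sigma=\mu(\grad_g\chi_{2\e},\cdot)=\OO(\rho^2/\e)$. On the
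support of this form $\rho\le6\e$, so it is also $\OO(\e)$. The volume form
is comparable to $\rho^{-3}dz$, and hence
\[
\|f\|^2\le C\e^{-2}\int_{B_{6\e}}\rho\,dz\le C\e^2. \qedhere
\]
\end{proof}

\subsection{Forming the connected sum}
Remove $\overline B_{\e/2}$ from $\Mbar$, and identify the two half-annuli
$\{\e/2<r<2\e\}$ by the inversion $z\mapsto\e^2z/|z|^2$. The result is a
smooth compact manifold with boundary $\Mbar_\e$, which is the boundary
connected sum described in Theorem~\ref{thm:main}(i).

The inversion is smooth up to $\rho=0$ and is an isometry of $\breve g$.
Therefore $\lambda$, $\sigma$ and $f$ descend to the interior $M_\e$, where
we keep their names. Being polyhomogeneous and AH is a local condition, so
$(M_\e,\lambda)$ is a polyhomogeneous AH manifold. Every point of $M_\e$ is
represented in $M\smallsetminus B_\e$, so the estimates of
Lemma~\ref{lem:errors} carry over. From now on, norms and operators on
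$M_\e$ are those of $\lambda$, and $\rho_\e$ denotes an arbitrary smooth
defining function for $\Mbar_\e$. No uniformity is required of $\rho_\e$.

\section{Uniform Estimates on the Spliced Manifolds}\label{sec:analysis}

\subsection{Interior estimates}

\begin{lemma}\label{lem:local}
For each $k\ge0$ and all small $\e$, smooth vector fields $X$ and functions
$u$ on $M_\e$ satisfy
\begin{align}
\|X\|_{k+2,\alpha}&\le C\bigl(\|L_\lambda X\|_{k,\alpha}+\|X\|\bigr),
\label{localX}\\
\|u\|_{k+2,\alpha}&\le C\bigl(\|\Delta_\lambda u\|_{k,\alpha}+\sup|u|\bigr),
\label{localu}\\
\|u\|_{1,\alpha}&\le C\bigl(\sup|\Delta_\lambda u|+\sup|u|\bigr).
\label{localu1}
\end{align}
\end{lemma}

\begin{proof}
Represent a given point of $M_\e$ by $q\in M\smallsetminus B_\e$. Since
$|d\log r|_{\breve g}\le1$ and $\frac12<\log2$, the ball of radius
$\frac12$ about $q$ in $(M,\lambda)$ avoids $\overline B_{\e/2}$. For small
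$\e$ it meets at most one of the two identified half-annuli, so it embeds
isometrically in $M_\e$.

Now $(M,g)$ has bounded geometry and $\lambda-g=\OO(\e)$. Hence every point
of $M_\e$ is the center of a coordinate ball of fixed size on which
$L_\lambda$ and $\Delta_\lambda$ are uniformly elliptic, with coefficients
bounded in each $C^k$ independently of the point and of $\e$. Apply the
interior Schauder and $W^{2,p}$ estimates on these balls and take the
supremum. For \eqref{localX}, use the Schauder estimate with the local
$L^2$ norm on the right, and bound that norm by $\|X\|$.
\end{proof}

\subsection{A spectral gap for the vector Laplacian}
The next lemma takes the place of the blow-up analysis.

\begin{lemma}\label{lem:korn}
For all small $\e$ and all vector fields $X\in H^1(M_\e)$,
\[
\|X\|\le C\|\D_\lambda X\| .
\]
\end{lemma}

\begin{proof}
Since $\lambda$ is complete, we may assume that $X$ is smooth and compactly
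supported. We have
\[
2|\D_\lambda X|^2=|\nabla X|^2+\nabla_aX_b\nabla^bX^a-\tfrac23(\Div X)^2 .
\]
Integrating the middle term by parts twice gives the Bochner--Yano formula
\begin{equation}\label{bochner}
2\|\D_\lambda X\|^2=\|\nabla X\|^2+\tfrac13\|\Div X\|^2
-\int_{M_\e}\Ric(\lambda)(X,X)\,dV_\lambda .
\end{equation}
Choose a compact set $Z\subset M$ outside which $\Ric(g)\le-\frac32g$, and a
constant $A>0$ with $\Ric(g)\le(A-1)g$ on $Z$. For small $\e$ the set $Z$
misses $\overline B_{6\e}$, and \eqref{close} gives
$\Ric(\lambda)\le-\lambda$ on $M_\e\smallsetminus Z$. So \eqref{bochner}
implies
\begin{equation}\label{outer}
\|X\|^2\le2\|\D_\lambda X\|^2+A\|X\|_{L^2(Z)}^2 .
\end{equation}

We estimate the last term on the original manifold. Let $C_0$ be the
constant in \eqref{fixedkorn} for $(M,g)$, and fix $\eta>0$ with
$4AC_0^2\eta^2\le1$. For a small fixed $t>0$, the function
$\zeta=\chi(4+t\log\rho)$ has compact support in $M$, equals $1$ on $Z$,
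and satisfies $|d\zeta|_g\le\eta$. It does not depend on $\e$, so its
support misses $\overline B_{6\e}$ once $\e$ is small. Then $\zeta X$ is a
compactly supported field on $M$, and $\lambda=g$ near its support. Thus
\[
\|X\|_{L^2(Z)}\le\|\zeta X\|\le C_0\|\D_g(\zeta X)\|
\le C_0\bigl(\|\D_\lambda X\|+\eta\|X\|\bigr).
\]
Substituting in \eqref{outer} gives
$\|X\|^2\le(2+2AC_0^2)\|\D_\lambda X\|^2+\frac12\|X\|^2$, which proves the
lemma.
\end{proof}

\section{Correcting the Traceless Tensor}\label{sec:momentum}

\begin{proposition}\label{prop:nu}
For all small $\e$ there is a vector field $X=\OO(\e)$ on $M_\e$ such that
$\nu=\sigma+\D_\lambda X$ is traceless, divergence-free and
polyhomogeneous, and $\rho_\e^2\nu$ has a $C^2$ extension to $\Mbar_\e$
that vanishes on $\partial\Mbar_\e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:errors}, $f$ is polyhomogeneous and belongs to
$C^{0,\alpha}_2(M_\e)$. Theorem~\ref{thm:fixed}(a) and (b) give a
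polyhomogeneous solution $X\in C^{2,\alpha}_2(M_\e)$ of $L_\lambda X=f$.
Then $\nu$ is traceless, divergence-free and polyhomogeneous. The
coordinate components of $\rho_\e^2\D_\lambda X$ are $O(\rho_\e^2)$, so
they are $C^2$ on $\Mbar_\e$ by (P2). The tensor $\rho_\e^2\sigma$ is $C^2$
and vanishes on the boundary because $\rho^2\mu$ has these properties.

It remains to estimate $X$. The volume density grows like $\rho_\e^{-3}$,
so $C^{2,\alpha}_2\subset H^2$. We may therefore apply
Lemma~\ref{lem:korn} and integrate by parts:
\[
\|X\|^2\le C\|\D_\lambda X\|^2=C\langle f,X\rangle_{L^2}\le C\|f\|\,\|X\|.
\]
By \eqref{f} we get $\|X\|\le C\e$. Since $f=\OO(\e)$ as well,
\eqref{localX} yields $X=\OO(\e)$.
\end{proof}

\section{The Lichnerowicz Equation and the Glued Data}\label{sec:lich}

\subsection{The conformal factor}
Proposition~\ref{prop:nu} shows that $|\nu|_\lambda=O(\rho_\e)$. By
Theorem~\ref{thm:fixed}(c) and the discussion after it, \eqref{lich} has a
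positive polyhomogeneous solution $\psi\in C^2(\Mbar_\e)$ that equals $1$
on $\partial\Mbar_\e$.

\begin{proposition}\label{prop:psi}
$\psi-1=\OO(\e)$ on $M_\e$.
\end{proposition}

\begin{proof}
Put $h=R(\lambda)+6-|\nu|_\lambda^2$. Since $\sigma=\OO(1)$ and
$\nu-\sigma=\OO(\e)$, \eqref{close} gives $h=\OO(\e)$. Equation
\eqref{lich} can be written
\begin{equation}\label{lich2}
8\psi^{-1}\Delta_\lambda\psi
=6(\psi^4-1)+|\nu|_\lambda^2(1-\psi^{-8})+h .
\end{equation}
If $\psi$ exceeds $1$ somewhere, it has an interior maximum. There the left
side is nonpositive and the middle term on the right is nonnegative, so
$6(\psi^4-1)\le-h$. If $\psi$ is less than $1$ somewhere, the opposite
inequalities hold at an interior minimum. Hence
\[
\sup|\psi^4-1|\le\tfrac16\sup|h|\le C\e .
\]

For the derivatives, set $u=\psi-1$ and rewrite \eqref{lich2} as
\begin{equation}\label{lich3}
\Delta_\lambda u=\bigl(F(\psi)+G(\psi)|\nu|_\lambda^2\bigr)u+\tfrac18\psi h,
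\end{equation}
where $F(s)=\frac34(s^5-s)/(s-1)$ and $G(s)=\frac18(s-s^{-7})/(s-1)$ are
smooth on $(0,\infty)$. The right side is bounded by $C\e$, so
\eqref{localu1} gives $\|u\|_{1,\alpha}\le C\e$. If
$\|u\|_{k,\alpha}\le C\e$, then the right side has $C^{k,\alpha}$ norm at
most $C\e$, and \eqref{localu} gives $\|u\|_{k+2,\alpha}\le C\e$. Induction
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
g_\e=\psi^4\lambda,\qquad K_\e=g_\e+\psi^{-2}\nu .
\]
Statement (i) holds by the construction of $M_\e$. The conformal method
gives (ii), with mean curvature $3$. Both tensors are polyhomogeneous. The
fields $\rho_\e^2\lambda$, $\rho_\e^2\nu$ and $\psi$ are $C^2$ on
$\Mbar_\e$, and on the boundary $\psi=1$ and $\rho_\e^2\nu=0$. So the data
satisfy Definition~\ref{def:data}. Outside $B_{6\e}$ we have $\lambda=g$
and $\sigma=\mu$, and therefore
\begin{equation}\label{diff}
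\begin{aligned}
g_\e-g&=(\psi^4-1)g,\\
K_\e-K&=(\psi^4-1)g+(\psi^{-2}-1)\mu+\psi^{-2}\D_gX .
\end{aligned}
\end{equation}
Both differences are $\OO(\e)$ by Propositions~\ref{prop:nu}
and~\ref{prop:psi}. This is (iii).
\end{proof}

\subsection{Decay of the corrections}
It is noted in \cite{ILS} that the traceless part of $K_\e$ converges in a
weighted norm as well. Away from the gluing points, such bounds follow from
the unweighted ones by working on the original manifold.

\begin{proposition}\label{prop:decay}
Fix a small $a>0$ and $\delta\in[0,3)$. On $M\smallsetminus B_a$, both
$g_\e-g$ and $K_\e-K$ are $\OO(\e\rho^\delta)$. Consequently
$\rho^2(g_\e-g)$ and $\rho^2(K_\e-K)$ tend to zero in the ordinary H\"older
norm $C^{2,\alpha}(\Mbar\smallsetminus B_a)$, for every $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
Say that a family of tensors has \emph{order} $s$ if it is
$\OO(\e\rho^s)$ on $M\smallsetminus B_a$ for each fixed $a$. Both $X$ and
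$u=\psi-1$ have order $0$. Let $\omega\in C^\infty(\Mbar)$ vanish near
$p_1$ and $p_2$. For small $\e$ we have $\lambda=g$, $\sigma=\mu$ and $f=0$
near $\supp\omega$. Since $d\omega=\OO(\rho)$, the commutators of $\omega$
with $L_g$ and $\Delta_g$ have coefficients that are $\OO(\rho)$.

Suppose that $X$ has order $s$, and let $0\le\delta\le s+1$ with
$\delta<3$. Then
\[
L_g(\omega X)=[L_g,\omega]X=\OO(\e\rho^\delta)\quad\text{on } M.
\]
By Theorem~\ref{thm:fixed}(a), $L_g$ is invertible with weight $\delta$ and
injective with weight $0$. So $\omega X=\OO(\e\rho^\delta)$, and $X$ has
order $\delta$. After three such steps, $X$ has every order less than $3$.
The same then holds for $h$, which equals $|\mu|^2-|\mu+\D_gX|^2$ outside
$B_{6\e}$. Also, $|\nu|^2=\OO(\rho^2)$ on $\supp\omega$.

To treat $u$, let $b$ be the product of $F(\psi)-3$ and a second cutoff
that vanishes near $p_1,p_2$ and equals $1$ on $\supp\omega$. As $F(1)=3$,
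we have $b=\OO(\e)$. If $u$ has order $s$ and $\delta$ is as above,
\eqref{lich3} gives
\[
(\Delta_g-3-b)(\omega u)
=[\Delta_g,\omega]u+G(\psi)|\nu|^2\omega u+\tfrac18\omega\psi h
=\OO(\e\rho^\delta).
\]
For each $k$ and small $\e$, a Neumann series shows that
$\Delta_g-3-b$ is invertible from $C^{k+2,\alpha}_\delta(M)$ to
$C^{k,\alpha}_\delta(M)$ with a uniformly bounded inverse, and likewise
with weight $0$. Hence $u$ has order $\delta$, and so every order less than
$3$.

The first assertion now follows from \eqref{diff}. For the second, take
$\delta=2+\alpha$ and apply to the coordinate components the continuous
inclusion $C^{2,\alpha}_{2+\alpha}(M)\subset C^{2,\alpha}(\Mbar)$ of
\cite[Lemma 3.7]{Lee}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The choice of norm accounts for the brevity of the argument. The error
$f=\OO(\rho^2/\e)$ need not be small in the space $C^{0,\alpha}_1$ used in
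\cite{ILS}, which is why an anisotropic cutoff is introduced there and the
rate obtained is $\sqrt\e$. The $L^2$ norm detects the small size of the
support of $f$, and gives the rate $\e$ with a radial cutoff.

We have not reproved the uniform invertibility of $L_\lambda$ on weighted
H\"older spaces across the neck, since the gluing theorem does not need it.
Like the construction in \cite{ILS}, ours is not localized and is not
designed to preserve the shear-free condition. For those refinements see
\cite{CD} and \cite{SFglue}, respectively.

\end{document}
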